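\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Sharp thresholds of soliton generation from non-coherent optical pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a pulse made of $n$ harmonics with equal amplitudes and random phases generates solitons. For large $n$ there are two energy thresholds. Below $\pi^4n/(4\ln n)^2$ no choice of phases produces a soliton, while typical phases first do so at $\pi^4n/(4\ln\ln n)^2$. Between the two, the probability of generation obeys an explicit doubly exponential law. It follows that a soliton-based discriminator makes no errors on such noise once the bandwidth is large enough.
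\end{abstract}

\maketitle

\section{Introduction}

A coherent wave and a disordered wave of the same energy can behave very differently in a nonlinear medium. In a fiber with anomalous dispersion the first forms solitons and the second tends to disperse. This matters for optical communications, where a receiver that measures only energy cannot tell a signal pulse from a burst of noise.

Turitsyn and Derevyanko \cite{TD} proposed to use this difference as a filter. They simulated pulses with equal Fourier amplitudes and random phases, and found that the average soliton number $\langle N\rangle$ falls rapidly as the number of harmonics grows. They left open where the generation threshold lies and whether the curves for different bandwidths obey a scaling law.

Later analytical work has mainly treated white noise or weak perturbations. For Gaussian white noise, the density of eigenvalues of an infinitely long pulse \cite{KM}, the spectrum of the radiation \cite{DP} and the mean width needed for the first bound state \cite{D11} have been studied. The effect of weak noise on a rectangular pulse was analysed in \cite{Fed,MG}. Pulses built from finitely many modulated harmonics, such as orthogonal frequency-division multiplexing (OFDM) symbols, were examined numerically in \cite{Sed,Tur}. We know of no earlier derivation of a bandwidth-dependent threshold or of an error rate for the ensemble of \cite{TD}.

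In this paper we derive both. For $n$ harmonics, the least energy at which a soliton is possible and the energy at which it becomes likely are
\begin{equation}
E_{\min}=\frac{\pi^4\,n}{16\,[\ln 2n+\gamma+o(1)]^2},\qquad
E_{\rm typ}=\frac{\pi^4\,n}{16\,[\ln\ln n+b_0+o(1)]^2}.
\label{two}
\end{equation}
Here $\gamma$ is Euler's constant and $b_0$ is an explicit constant. We also find the logarithmic asymptotics of $\langle N\rangle$, and we show that noise with energy of order $n/\ln^2n$ cannot change the soliton content of a signal.

\section{Problem statement}

In soliton units the field obeys the nonlinear Schr\"odinger equation $iQ_z+\frac12Q_{tt}+|Q|^2Q=0$. The non-coherent input vanishes outside the time slot $0\le t\le1$, and inside it
\begin{equation}
q(t)=\sum_k\eta_k\,e^{2\pi ikt},
\label{pulse}
\end{equation}
where $k$ runs over $n$ consecutive integers ($n=M+1$ in the notation of \cite{TD}). In the \emph{random-phase ensemble} used in the simulations of \cite{TD}, $|\eta_k|=\eps$ and the phases are independent and uniform. The energy is then $E=n\eps^2$. Unless randomness is mentioned, we assume only that $|\eta_k|\le\eps$.

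The results are governed by a number $K=K(\eps)$, defined by
\begin{equation}
\ln 2K+\gamma=\frac{\pi^2}{4\eps}.
\label{K}
\end{equation}
It will turn out to be the number of harmonics that must add in phase to create a soliton. It enters through the elementary sum
\begin{equation}
\sum_{p\ {\rm odd},\ |p|<x}\frac1{|p|}=\ln 2x+\gamma+O(1/x).
\label{harm}
\end{equation}

Throughout, $\eps$ is smaller than an absolute constant, and $C,c>0$ denote absolute constants. Error terms are uniform in $n$ and in the coefficients. We write $\|\cdot\|$ for the operator norm of a matrix, and $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ for the $L^1$, $L^2$, $L^\infty$ norms on $[0,1]$.

\section{Soliton generation}

For a real pulse of one sign the soliton threshold is fixed by the area \cite{KB}. For complex pulses, Klaus and Shaw \cite{KS} proved that there is no soliton if $\|Q\|_1\le\pi/2$. By the Cauchy--Schwarz inequality this excludes solitons for $E\le\pi^2/4$, which already explains why none were seen below that energy in \cite{TD}. The criterion ignores the phase of the field, however, and so it cannot detect the suppression caused by disorder. In this section we derive a criterion in terms of the Fourier coefficients.

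\subsection{Zakharov--Shabat spectral problem and the count of solitons}

Let $\sigma_3={\rm diag}(1,-1)$ and
\[
X(z)=\begin{pmatrix}0&z\\-z^*&0\end{pmatrix},\qquad \|X(z)\|=|z|,\qquad [X(z),X(w)]=-2i\im(zw^*)\,\sigma_3 .
\]
The Zakharov--Shabat problem is $\psi'=(-i\zeta\sigma_3+X(iQ))\psi$. Let $F(\zeta)$ be the $11$ entry of its transfer matrix across the slot. The soliton number $N$ is the number of zeros of $a(\zeta)=e^{i\zeta}F(\zeta)$ in $\im\zeta>0$, counted with multiplicity. For $Q\in L^2[0,1]$ the function $F$ is entire, and \cite{GK}
\begin{equation}
F(\zeta)=e^{-i\zeta}+o\big(e^{|\im\zeta|}\big),\qquad|\zeta|\to\infty .
\label{asym}
\end{equation}

We divide the real axis into \emph{cells}, labelled by integers $m$. Put $\zeta=\zeta_m+\delta$ with $\zeta_m=\pi(m+\frac12)$, and $\psi=e^{-i\zeta_mt\sigma_3}\phi$. For $Q=q$ this gives
\begin{equation}
\phi'=\big(-i\delta\sigma_3+X(u)\big)\phi,\qquad
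u(t)=i\sum_{p\ \rm odd}{\rm sgn}(p)\,d_p\,e^{i\pi pt}.
\label{cell}
\end{equation}
Here $d_p={\rm sgn}(p)\,\eta_k$ for $p=2k+2m+1$. These $n$ consecutive odd values of $p$ form the \emph{band} of the cell, and $d_p=0$ outside it. The exponentials in (\ref{cell}) are orthonormal on $[0,1]$. If $U$ is the propagator of (\ref{cell}) from $0$ to $1$, then $F=e^{-i\zeta_m}U_{11}$.

The harmonics shift the resonance of cell $m$ by an amount of Bloch--Siegert type \cite{BS},
\[
s=\sum_p\frac{|d_p|^2}{\pi p}.
\]
We therefore use the variable $\delta_0=\delta+s$ and attach to the cell the interval $|\delta_0|\le\sqrt\eps$. The shift $s$ changes by $O(\eps^2)$ from one cell to the next and tends to zero as $|m|\to\infty$. Hence these intervals are disjoint and ordered by $m$.

Suppose that $\im U_{11}$ is positive at the left end of the interval and negative at the right end. We call the cell \emph{normal} if in addition $\re U_{11}>0$ on the whole interval, and \emph{reversed} if $\re U_{11}<0$ on the whole interval. The following is a version of the classical Hermite--Biehler argument \cite{Levin}.

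\begin{lemma}\label{count}
$N$ is at least the number of reversed cells and at most the number of cells that are not normal.
\end{lemma}

\emph{Proof.} Let $F_y(\zeta)=e^{-y}F(\zeta+iy)$, which satisfies (\ref{asym}) uniformly for $0\le y\le1$. Take a large integer $L$. Then take $y>0$ so small that $F_y$ has no real zeros, has $N$ zeros in the upper half-plane, and satisfies the strict inequalities defining the normal and reversed cells with $-L\le m<L$. The intervals of these $2L$ cells lie in $(-\pi L,\pi L)$.

By Rouch\'e's theorem, $\frac12[F_y(\zeta)+F_y(\zeta^*)^*]$ has $2L$ zeros in $|\zeta|<\pi L$, as $\cos\zeta$ does. Let $n_+$ and $n_-$ count the anticlockwise and clockwise crossings of the imaginary axis by the curve $F_y([-\pi L,\pi L])$. Then $n_++n_-\le2L$.

The change of $\arg F_y$ along this curve is $\pi(n_+-n_-)+o(1)$. By the argument principle for $e^{i\zeta}F_y$, it is also $2\pi N-2\pi L+o(1)$. So $2N=2L+n_+-n_-$, and therefore $n_+\le N\le2L-n_-$. Since $F=\pm iU_{11}$, each normal cell contains a clockwise crossing and each reversed cell contains an anticlockwise one. Now let $L\to\infty$. $\square$

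\subsection{Elimination of the harmonics}

We apply the method of averaging \cite{BM} one octave at a time. Block $j\ge1$ consists of the $p$ with $2^{j-1}\le|p|<2^j$. Let $u_j$ be its contribution to $u$, let $u_{<j}=\sum_{l<j}u_l$, and put
\[
x_j(t)=\sum_{{\rm block}\ j}\frac{d_p\,e^{i\pi pt}}{\pi|p|},\qquad z_j=x_j(0)=-x_j(1),\qquad
\rho_j=\im\big[(2u_{<j}+u_j)\,x_j^*\big].
\]
Then $x_j'=u_j$, and
\begin{equation}
\|u_{<j}\|_2,\ \|u_j\|_2\le\eps2^{j/2},\qquad\|x_j\|_2\le\eps2^{-j/2},\qquad\|x_j\|_\infty\le\eps,\qquad\|\rho_j\|_1\le3\eps^2 .
\label{norms}
\end{equation}
The mean of $\rho_j$ over $[0,1]$ is $s_j=\sum_{{\rm block}\ j}|d_p|^2/(\pi p)$, and $|s_j|\le\eps^2$. Define
\[
r_j=\rho_j-s_j,\qquad\delta_j=\delta_0-\sum_{l\le j}s_l,\qquad A_j=-i\delta_j\sigma_3+X(u_{<j+1}),\qquad G_j=e^{X(x_j)}.
\]
If $J$ is the last nonempty block, then $A_J$ is the generator in (\ref{cell}).

Write $Y=X(x_j)$ and $W=X(u_{<j}+u_j)$. Taylor's formula gives
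\[
G_j^{-1}WG_j=W+[W,Y]+O(|x_j|^2\|W\|),\qquad G_j^{-1}G_j'=Y'+\tfrac12[Y',Y]+O(|x_j|^2|u_j|).
\]
We also have $\|G_j^{-1}\sigma_3G_j-\sigma_3\|\le2|x_j|$ and $[W-\frac12Y',Y]=-i\rho_j\sigma_3$. Therefore
\begin{equation}
G_j^{-1}A_jG_j-G_j^{-1}G_j'=A_{j-1}-ir_j\sigma_3+e_j,\qquad
\|e_j\|_1\le C\eps\,|\delta_j|\,2^{-j/2}+C\eps^2\|x_j\|_\infty ,
\label{step}
\end{equation}
where $|\delta_j|\le|\delta_0|+j\eps^2$. For an empty block, $r_j=e_j=0$.

Set $G=G_J\cdots G_1$, $\Pi_j=G_{j-1}\cdots G_1$ and $B_j=-ir_j\,\Pi_j^{-1}\sigma_3\Pi_j$. Iterating (\ref{step}) gives $U=G(1)VG(0)^{-1}$, where $V$ is the propagator of
\begin{equation}
-i\delta_0\sigma_3+\sum_jB_j+\sum_j\Pi_j^{-1}e_j\Pi_j .
\label{V}
\end{equation}
Put $g=G(0)=e^{X(z_J)}\cdots e^{X(z_1)}$, so that $G(1)=\sigma_3g\sigma_3$.

For $h\in SU(2)$ let $\alpha(h)=\arccos|h_{11}|$. This is the Fubini--Study distance between the first basis vector and its image under $h$. Hence $\alpha$ is subadditive under products, it is Lipschitz in $h$, and $\alpha(e^{X(z)})\le|z|$. With $\alpha=\alpha(g)$, multiplying out gives
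\begin{equation}
U_{11}=\cos\delta_0\cos2\alpha-i\sin\delta_0+O\big(\|V-e^{-i\delta_0\sigma_3}\|\big).
\label{U11}
\end{equation}
The type of a cell is thus decided by the sign of $\cos2\alpha$, provided that the error term is small enough.

To estimate the error we use two standard bounds. If $A$ and $B$ are anti-Hermitian, the propagators of $A$ and $A+B$ differ by at most
\begin{equation}
\|B\|_1,\qquad\text{and also by at most}\qquad
\big(1+2\|A\|_1+\|B\|_1\big)\sup_t\Big\|\int_0^tB\Big\| .
\label{duh}
\end{equation}
The first is Duhamel's formula, and the second follows from it by integration by parts.

Call a cell \emph{distant} if $|p|\ge n$ throughout its band. It then has at most three nonempty blocks. So $\alpha\le3\eps$, and the error in (\ref{U11}) is $O(\eps)$. Every distant cell is therefore normal. There are at most $2n$ other cells, and their bands lie in $|p|<3n$.

\subsection{Harmonics far from resonance}

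Define $j_1$ and $j_2$ by $2^{j_1}\le\eps K<2^{j_1+1}$ and $2^{j_2}\le K/\eps^3<2^{j_2+1}$. We call a block, and the harmonics in it, \emph{low} if $j\le j_1$, \emph{middle} if $j_1<j\le j_2$, and \emph{high} if $j>j_2$. Note that $j_2=O(1/\eps)$ and $j_2-j_1=O(\ln(1/\eps))$.

Let $\theta_j=\eps\,2^{-(j-j_2)/4}$. A cell is \emph{quiet} if
\begin{equation}
\|x_j\|_\infty\le\eps\theta_j,\qquad\sup_t\Big\|\int_0^tB_j\Big\|\le\eps^2\theta_j\qquad\text{for all }j>j_2 .
\label{quiet}
\end{equation}
This condition does not involve $\delta_0$. For $n\le2K$ it holds in every cell that is not distant, because the high blocks are empty.

\begin{lemma}\label{high}
In the random-phase ensemble, a given cell fails to be quiet with probability at most $e^{-cK/\eps}$, uniformly in $n$.
\end{lemma}

\emph{Proof.} We use two inequalities for a vector $\xi$ of independent random signs, a real vector $b$ and a real matrix $H$. They are Hoeffding's inequality and the Hanson--Wright inequality \cite{RV}:
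\[
\Prob(|b\cdot\xi|>x)\le2e^{-x^2/2|b|^2},\qquad
\Prob(|\xi^TH\xi-{\rm tr}H|>x)\le2e^{-c\min(x^2/\|H\|_{\rm HS}^2,\ x/\|H\|)} .
\]
Fix $j>j_2$ and $t$. Replacing $d_p$ by $\xi_pd_p$ in block $j$ does not change the ensemble. We condition on all the $d_p$, which fixes $u_{<j}$ and $\Pi_j$.

The real and imaginary parts of $x_j(t)$ are linear forms in $\xi$ with $|b|\le\eps2^{-j/2}$. Each of the three real components of $\int_0^tB_j$ has the form $\int_0^1wr_j$, where $w$ is a fixed real function with $|w|\le1$. This integral has a linear part and a quadratic part.

The linear part is $2\im\int wu_{<j}x_j^*$. By Bessel's inequality its coefficient vector satisfies $|b|\le C\eps2^{-j}\|wu_{<j}\|_2\le C\eps^22^{-j/2}$.

The quadratic part is $\im\int wu_jx_j^*-s_j\int w$, which has the form $\xi^TH\xi-{\rm tr}H$. Multiplication by $w$ has norm at most $1$ in $L^2$, so $\|H\|\le C\eps^22^{-j}$. The dimension is at most $2^j$, so $\|H\|_{\rm HS}\le C\eps^22^{-j/2}$.

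Hence at the given $t$ both bounds in (\ref{quiet}) hold with an extra factor $\frac12$, except with probability $C\exp(-c\theta_j^22^j)$. The functions $x_j/\eps$ and $\eps^{-2}\int_0^tB_j$ have Lipschitz constant $C2^j$, so a grid of $C2^j/\theta_j$ values of $t$ suffices. Finally,
\[
\theta_j^22^j\ge\frac{K}{2\eps}\,2^{(j-j_2)/2},\qquad\ln(2^j/\theta_j)=O(1/\eps+j-j_2).
\]
Summing over the grid and over $j$ proves the lemma. $\square$

Now consider a quiet cell with $|\delta_0|\le\sqrt\eps$, and remove the terms of (\ref{V}) in three steps.
\begin{enumerate}
\item By (\ref{step}) and (\ref{quiet}), $\sum_j\|e_j\|_1=O(\eps^{3/2})$. Remove these terms using the first bound in (\ref{duh}).
\item Remove the high $B_j$ one at a time, starting from $j=J$, using the second bound. When $B_j$ is removed, the rest of the generator has $L^1$ norm at most $1+Cj\eps^2$. The total error is at most $C\sum_{j>j_2}\eps^2\theta_j(1+j\eps^2)=O(\eps^3)$.
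\item Remove the other $B_j$ using the first bound and $\|B_j\|_1\le2\|\rho_j\|_1$. The middle blocks contribute $O(\eps^2\ln(1/\eps))$.
\end{enumerate}
The result is
\begin{equation}
U_{11}=\cos\delta_0\cos2\alpha-i\sin\delta_0+O(\eps^{3/2}+R),\qquad R=\sum_{j\le j_1}\|\rho_j\|_1=O(\eps).
\label{main}
\end{equation}
In particular, $\im U_{11}$ has the required signs at $\delta_0=\pm\sqrt\eps$.

\subsection{A criterion for a single cell}

Define
\[
\ell=\sum_{\rm low}\frac{|d_p|}{\pi|p|},\qquad Z=\sum_{\rm middle}\frac{d_p}{\pi|p|}.
\]
By (\ref{K}) and (\ref{harm}), $\ell\le\sum_{\rm low}\eps/(\pi|p|)<\pi/4$. Also $Z=O(\eps\ln(1/\eps))$.

\begin{lemma}\label{crit}
Let the cell be quiet.

(i) If $\ell+|Z|\le\pi/4-\eps^{9/8}$, the cell is normal.

(ii) If $|d_p-\eps|\le\eps^3$ for all low $p$ and $\ell+\re Z\ge\pi/4+\eps^{9/8}$, the cell is reversed.
\end{lemma}

\emph{Proof.} Let $g_1=e^{X(z_{j_1})}\cdots e^{X(z_1)}$. The sum of $|z_j|$ is $O(\eps\ln(1/\eps))$ over the middle blocks and $O(\eps^2)$ over the high ones. Hence
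\begin{equation}
g=e^{X(Z)}g_1+O(\eps^{3/2}).
\label{gg}
\end{equation}

We first show that $R$ is small when the low harmonics are nearly in phase. If $d_p=\eps e^{i\varphi}$ for all low $p$, then $e^{-i\varphi}u_j$ and $e^{-i\varphi}x_j$ are real, and $\rho_j=0$ for $j\le j_1$. Comparing with this case and using (\ref{norms}), we get for every $\varphi$
\[
\|\rho_j\|_1\le C\eps2^{-j/2}\Big(\sum_{|p|<2^j}|d_p-\eps e^{i\varphi}|^2\Big)^{1/2}.
\]
The Cauchy--Schwarz inequality in $j$, with $j_1=O(1/\eps)$, then gives
\begin{equation}
R\le C\Big(\eps\sum_{\rm low}\frac{|d_p-\eps e^{i\varphi}|^2}{|p|}\Big)^{1/2}.
\label{R}
\end{equation}

In case (ii), (\ref{R}) gives $R=O(\eps^3)$, and $g_1=e^{X(\ell)}+O(\eps^2)$. By (\ref{gg}),
\[
|g_{11}|=|\cos\ell-Z\sin\ell|+O(\eps^{3/2})=\cos(\ell+\re Z)+O(\eps^{3/2}).
\]
Since $\ell+\re Z\le\pi/4+o(1)$, it follows that $\cos2\alpha\le-\eps^{9/8}$. By (\ref{main}) the cell is reversed.

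In case (i), (\ref{gg}) gives $\alpha\le\ell+|Z|+O(\eps^{3/2})$, so $\cos2\alpha\ge\eps^{9/8}$. Put $D=\eps^{9/10}$ and $\alpha_1=\alpha(g_1)$. If $\alpha_1\le\pi/4-D$, then $\cos2\alpha\ge D$, and the bound $R=O(\eps)$ is enough.

Suppose instead that $\alpha_1>\pi/4-D$. Let $\ell_1=\sum_{j\le j_1}|z_j|$, so that $\alpha_1\le\ell_1\le\pi/4$. Write $g_1=h(\ell_1)$, where $h'=X(v)h$, $h(0)=1$, and $v(\tau)=z_j/|z_j|$ on successive intervals of length $|z_j|$. Subadditivity gives $\tau-D\le\alpha(h(\tau))\le\tau$. The equation for $h$ gives
\[
(h_{11}h_{21}^*)'=-v\cos2\alpha(h).
\]
Integrating, we find a $\varphi$ for which
\[
\tfrac12\sin2\alpha_1=\int_0^{\ell_1}\re(e^{-i\varphi}v)\cos2\tau\,d\tau+O(D).
\]
Since $\ell_1-\alpha_1\le D$, this means that
\[
\int_0^{\ell_1}\big[1-\re(e^{-i\varphi}v)\big]\cos2\tau\,d\tau=O(D).
\]
The bracket lies between $0$ and $2$, and $\cos2\tau\ge\sqrt D$ for $\tau\le\pi/4-\sqrt D$. So the integral of the bracket alone is $O(\sqrt D)$. As $\int v=\sum_{j\le j_1}z_j$, we obtain
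\[
\sum_{\rm low}\frac{\re(e^{-i\varphi}d_p)}{\pi|p|}\ge\frac\pi4-C\sqrt D .
\]
Now use $|d_p-\eps e^{i\varphi}|^2\le2\eps[\eps-\re(e^{-i\varphi}d_p)]$ and $\sum_{\rm low}\eps/(\pi|p|)<\pi/4$ in (\ref{R}). This gives $R\le C\eps D^{1/4}=O(\eps^{6/5})$, which is $o(\eps^{9/8})$. By (\ref{main}) the cell is normal. $\square$

\section{Performance of the soliton discriminator and results}

We begin with the energy below which a ghost pulse can never generate a soliton.

\begin{theorem}\label{T1}
Let $\eps$ be sufficiently small. If $|\eta_k|\le\eps$ and $n\le(1-4\eps^{1/8})K$, then $N=0$. If $(1+4\eps^{1/8})K\le n\le2K$, some pulse with all $|\eta_k|=\eps$ has $N\ge1$. Consequently, for large $n$, the infimum of the energies at which $n$ harmonics of equal amplitude can generate a soliton is
\[
E_{\min}=\frac{\pi^4\,n}{16\,[\ln2n+\gamma+O((\ln n)^{-1/8})]^2}.
\]
\end{theorem}

\emph{Proof.} Every cell is distant or quiet. The sum of $1/|p|$ over a band is largest when the band is centered at zero, and this maximum increases with $n$. By (\ref{K}) and (\ref{harm}), for $K/2\le n\le2K$ a centered band has
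\[
\sum_{\rm band}\frac{\eps}{\pi|p|}=\frac\pi4+\frac\eps\pi\Big[\ln\frac nK+O(1/K)\Big].
\]
In the first case, Lemma \ref{crit}(i) therefore shows that all cells are normal. In the second case, take $d_p=\eps$ on a centered band. By Lemma \ref{crit}(ii) that cell is reversed. Lemma \ref{count} gives both claims, and solving (\ref{K}) for $\eps$ gives $E_{\min}$. $\square$

The guaranteed soliton-free range of energies thus grows from the constant $\pi^2/4$ to nearly the order of $n$. For even $n$ the pulse used in the proof is $u=-2\eps\sin^2(\pi nt/2)/\sin\pi t$. It is concentrated at the two edges of the slot.

We turn to random phases. Let $I_0$ be the modified Bessel function. For $1<\nu\le\infty$ define
\begin{equation}
\Psi_\nu(\tau)=\int_0^\nu\Big[\frac\tau x\,{\bf 1}_{x<1}-\ln I_0\Big(\frac\tau x\Big)\Big]dx,\qquad\Phi(\nu)=\max_{\tau>0}\Psi_\nu(\tau).
\label{Phi}
\end{equation}
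The integral converges, because $y-\ln I_0(y)=O(\ln(2+y))$ and $\ln I_0(y)\le y^2/4$. The function $\Psi_\nu$ is smooth and strictly concave, and $\Psi_\nu(0+)=0$. Since $I_0'/I_0$ increases from $0$ to $1$, the derivative $\Psi_\nu'$ decreases from $+\infty$ to $-\ln\nu$. So the maximum is attained, and $0<\Phi(\nu)<\infty$. The substitution $y=\tau/x$ gives $\Psi_\infty(\tau)=-\tau(\ln\tau+C_*)$, and hence
\[
\Phi(\infty)=e^{-1-C_*},\qquad C_*=\int_0^\infty\big[\ln I_0(y)-y\,{\bf 1}_{y>1}\big]\frac{dy}{y^2}.
\]

\begin{theorem}\label{T2}
In the random-phase ensemble, let $\eps\to0$ and $n/K\to\nu\in(1,\infty]$. Then
\begin{align}
\ln\langle N\rangle&=\ln n-[\Phi(\nu)+o(1)]\,K,\qquad K=\tfrac12\exp\Big(\frac{\pi^2}{4}\sqrt{\frac nE}-\gamma\Big),\label{mean}\\
\ln\Prob(N\ge1)&=\min\{0,\ \ln n-\Phi(\nu)K\}+o(K).\label{prob}
\end{align}
Moreover, $\Prob(N\ge1)\to1$ if $\liminf(\ln n)/K>\Phi(\infty)$.
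\end{theorem}

Lemma \ref{crit} reduces the theorem to the tail of a sum of random phases with harmonic weights. Doubly exponential tails of such sums, and the integral $C_*$, are familiar from the study of large values of the Riemann zeta function \cite{GS,GL}. We follow the same Laplace transform method.

\emph{Proof.} Write $d_p=\eps e^{i\vartheta_p}$ and, with sums restricted to the band,
\[
S=\frac\pi\eps\Big(\ell+\re Z-\frac\pi4\Big)=\sum_{\rm low}\frac1{|p|}+\sum_{\rm middle}\frac{\cos\vartheta_p}{|p|}-\ln2K-\gamma .
\]
For fixed $\tau>0$,
\begin{equation}
\ln\langle e^{\tau KS}\rangle=\sum_{\rm low}\frac{\tau K}{|p|}+\sum_{\rm middle}\ln I_0\Big(\frac{\tau K}{|p|}\Big)-\tau K(\ln2K+\gamma).
\label{mgf}
\end{equation}
The summand, taken to be zero for high $p$, is nonnegative and nonincreasing in $|p|$. So in every cell (\ref{mgf}) is at most its value for the set $|p|\le n$.

For that set, use (\ref{harm}) to write the last term as a sum over $|p|<K$. Then $K^{-1}$ times (\ref{mgf}) is a Riemann sum in $x=|p|/K$. Its integrand is monotone and integrable on each side of $x=1$, and its cutoffs satisfy $2^{j_1}/K\to0$ and $2^{j_2}/K\to\infty$. Hence, uniformly over cells,
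\begin{equation}
K^{-1}\ln\langle e^{\tau KS}\rangle\le-\Psi_\nu(\tau)+o(1).
\label{lim}
\end{equation}
Call a cell \emph{central} if its band contains all odd $|p|\le n-2$ (for $\nu<\infty$) or all odd $|p|\le n/2$ (for $\nu=\infty$). The same calculation gives equality in (\ref{lim}) for central cells. There is at least one such cell in the first case, and there are at least $n/3$ consecutive ones in the second. In both cases their number is $ne^{-o(K)}$.

\emph{Upper bounds.} Up to an error $O(\eps^2)$, $|Z|$ is the maximum of $\re(e^{-i\varphi}Z)$ over $\lceil1/\eps\rceil$ equally spaced angles $\varphi$. Each of these variables has the law of $\re Z$. By Lemmas \ref{high} and \ref{crit}(i), a cell fails to be normal with probability at most
\[
e^{-cK/\eps}+\lceil1/\eps\rceil\,\Prob(S\ge-4\eps^{1/8}).
\]
By Markov's inequality and (\ref{lim}) at the maximizing $\tau$, this is at most $e^{-[\Phi(\nu)+o(1)]K}$. At most $2n$ cells are not distant, so Lemma \ref{count} gives the upper bound in (\ref{mean}). The upper bound in (\ref{prob}) follows from $\Prob(N\ge1)\le\min(1,\langle N\rangle)$.

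\emph{Lower bounds.} Take a central cell. For small $b>0$ choose $\tau$ with $\Psi_\nu'(\tau)=-b$, and tilt the probability measure by $e^{\tau KS}$. Equality in (\ref{lim}) holds at all nearby values of $\tau$, so Markov's inequality shows that $S\to b$ in probability under the tilted measure. Undoing the tilt gives
\[
\Prob(S>b/2)\ge e^{-[\Psi_\nu(\tau)+\tau b+o(1)]K}.
\]
Letting $b\to0$, we obtain $\Prob(S\ge\pi\eps^{1/8})\ge e^{-[\Phi(\nu)+o(1)]K}$.

The variable $S$ depends only on the middle phases. Independently of them, all low phases satisfy $|\vartheta_p|\le\eps^2$ with probability at least $(\eps^2/\pi)^{\eps K}=e^{-o(K)}$. So the hypotheses of Lemma \ref{crit}(ii) hold with probability at least $P_*=e^{-[\Phi(\nu)+o(1)]K}$. By Lemma \ref{high} the cell is reversed with probability at least $P_*-e^{-cK/\eps}$. Summing over the central cells proves (\ref{mean}).

These hypotheses involve only $|p|<2^{j_2}$. They are therefore independent for cells whose labels differ by at least $2^{j_2}$. Since $2^{j_2}=e^{o(K)}$, we can select $n'\ge1$ central cells with this spacing, where
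\[
n'\le e^{2\Phi(\nu)K},\qquad n'=\min\{n,e^{2\Phi(\nu)K}\}\,e^{-o(K)}.
\]
Then
\[
\Prob(N\ge1)\ge1-e^{-n'P_*}-n'e^{-cK/\eps}.
\]
This gives the lower bound in (\ref{prob}) and the last assertion. $\square$

Theorem \ref{T2} locates the onset of typical generation. Put $b_0=1+C_*+\gamma+\ln2$, and let $n\to\infty$ with
\[
x=\frac{\pi^2}4\sqrt{\frac nE}-\ln\ln n-b_0
\]
held fixed. Then $\nu=\infty$ and $\Phi(\infty)K=e^x\ln n$, so that
\begin{equation}
\frac{\ln\langle N\rangle}{\ln n}\to1-e^x,\qquad
\Prob(N\ge1)\to\begin{cases}0,&x>0,\\1,&x<0.\end{cases}
\label{collapse}
\end{equation}
This is the threshold $E_{\rm typ}$ in (\ref{two}). The curves for different bandwidths collapse in the variable $x$, which is not related to $E$ by a power of the bandwidth.

We can now compare with the form $\langle N\rangle\sim M^{\kappa}f((E-E_{th})/M^{\kappa'})$ sought in \cite{TD}. If $\kappa'<1$, Theorem \ref{T1} forces $f\equiv0$. If $\kappa'=1$ and $E/M$ is small and fixed, (\ref{mean}) keeps $\langle N\rangle/M$ between two positive constants, so $\kappa=1$. Any such $f$ is then positive at all small positive arguments, and $\ln f\sim-\Phi(\infty)K$ as the argument tends to zero. Thus neither threshold in (\ref{two}) is visible on a power-law scale.

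A discriminator must also pass a true signal to which noise has been added.

\begin{theorem}\label{T3}
Let $Q_0\in L^2[0,1]$ have scattering coefficient $a_0$, with $\mu=\inf_{\zeta\in\mathbb R}|a_0(\zeta)|>0$. Fix $\lambda<\pi\mu/2$. For all sufficiently large $n$ and every pulse (\ref{pulse}) with $|\eta_k|\le\lambda/\ln n$, the inputs $Q_0+q$ and $Q_0$ generate the same number of solitons.
\end{theorem}

\emph{Proof.} Put $\eps=\lambda/\ln n$; in this proof constants may depend on $Q_0$. Given a real $\zeta$, choose $m$ with $|\delta|\le\pi/2$. Add the term $X(iQ_0e^{2i\zeta_mt})$ to every $A_j$. Conjugation by $G_j$ changes this term by at most $2\|Q_0\|_2\,\eps2^{-j/2}$ in $L^1$, and we include the change in $e_j$.

Only $O(\ln n)$ blocks are nonempty. So $\sum_j|s_j|$, $\sum_j\|r_j\|_1$ and $\sum_j\|e_j\|_1$ are all $O(\eps)$. By (\ref{duh}), $U=G(1)U^0G(0)^{-1}+O(\eps)$, where $U^0$ is the propagator for $Q_0$ alone. Also
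\[
\|G(t)-1\|\le\sum_j|x_j(t)|\le\frac\eps\pi\ln n+O(\eps).
\]
Hence $|a-a_0|\le2\lambda/\pi+O(\eps)<\mu$ on the real axis. Both functions tend to $1$ at infinity in the closed upper half-plane, so Rouch\'e's theorem completes the proof. $\square$

For a rectangular signal of energy $E_0$ one has $F=\cos\Delta-i\zeta\sin\Delta/\Delta$, with $\Delta^2=\zeta^2+E_0$. So $\mu>0$ unless $\sqrt{E_0}$ is an odd multiple of $\pi/2$. Fix any other $E_0>\pi^2/4$, and let $n$ be large. By Theorem \ref{T1}, a random-phase ghost pulse of energy $E_0$ is always rejected. By Theorem \ref{T3}, the signal is always accepted, even at a signal-to-noise ratio of order $\ln^2n/n$.

Several limitations should be kept in mind. The results are asymptotic and the error bounds decay slowly, so we make no numerical comparison with the simulations of \cite{TD} at moderate $M$. The constants rely on the sharp edges of the slot, which produce the weights $1/|p|$, and on the bounded amplitudes of the harmonics. For Gaussian coefficients conditioned on the energy, pulses arbitrarily close to a rectangular one can occur, so the absolute threshold remains $\pi^2/4$. We have counted all discrete eigenvalues and have not considered the fiber length needed to resolve a soliton. We have not proved that $\langle N\rangle/M$ has a limit at fixed $E/M$, and we have not determined whether $N$ is asymptotically Poisson distributed.

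\section{Conclusions}

We have reduced soliton generation from a broadband random-phase pulse to a condition on a weighted sum of its Fourier coefficients. A soliton requires about $K=\frac12\exp(\pi^2/4\eps-\gamma)$ neighbouring harmonics to add in phase. This is impossible for $n<K$, which gives the absolute threshold $E_{\min}$. For $n\gg K$ it occurs with probability $e^{-[\Phi(\infty)+o(1)]K}$ per cell, which gives the typical threshold $E_{\rm typ}$. For this noise model and a sufficiently large bandwidth, the soliton count separates a coherent pulse from a ghost pulse of the same energy without error.

\end{document}
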